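\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rbc}{R_{\rm BC}}

\title[Densest ball packings in narrow cylinders]{Densest ball packings in narrow cylinders and optimality of the Boerdijk--Coxeter helix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal density of a packing of unit-diameter balls in a cylinder of diameter $D\le 1+3\sqrt3/5$, in every dimension $n\ge3$. No symmetry or contact pattern is assumed. The zigzags and helices predicted by simulations are optimal, and the sequence ends with the Boerdijk--Coxeter helix. We also prove uniqueness and stability. In $\R^3$ this establishes spontaneous chirality for all $D>1+\sqrt3/2$ in this range except $D=2$.
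\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equal balls pressed into a narrow tube form ordered columns. Such columns have been observed for fullerenes in nanotubes, colloids in microchannels, and bubbles in glass tubes; see \cite{MCWH} and the references there. The simplest model asks for the densest packing of balls of diameter $1$ in an infinite circular cylinder of diameter $D$. It is a companion of the classical packing problems in slabs and strips \cite{Furedi,Molnar}.

Pickett, Gross, and Okuyama \cite{PGO} found numerically that the best arrangement is often a helix. It has a handedness, although the balls and the container have none. Their computations were extended to $D=2.873$ by Mughal, Chan, Weaire, and Hutzler \cite{MCW,MCWH}, and to $D=4$ by Fu et al.\ \cite{Fu}. Further constructions are given in \cite{Chan,DK}. As $D$ grows from $1$, the predicted sequence starts with a straight chain, a zigzag, a single helix, and a double helix. At $D=2$ it reaches a stack of crossed pairs. This stack then twists into the Boerdijk--Coxeter helix \cite{Boerdijk,Coxeter}, in which any four consecutive centers span a regular tetrahedron. These are the structures 1--7 of \cite[Table~I]{MCWH}, and they cover the range
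\begin{equation}\label{range}
1\le D\le 1+\tfrac{3\sqrt3}{5}=2.0392\ldots
\end{equation}

The problem of proving that the structures found by simulation are really densest is raised in \cite[Section~I]{MCWH}. For $D\le1+\sqrt3/2$ this is elementary, since it suffices to look at two consecutive balls. For $1+\sqrt3/2<D<2$, the closest results are those of Chan, Wang, and Han \cite{CWH}; see also Zarif, Spiteri, and Bowles \cite[Section~III]{ZSB}. They optimize over helices in which each ball touches the wall and its first and second neighbors, and they locate the transition from single to double helix at $D=1+4\sqrt3/7$. For $D>2$ we know only of numerical evidence and approximate theories. Packings in $n$-dimensional cylinders are also the subject of a paper of Horv\'ath \cite{Horvath}, which we have not been able to consult.

Here we solve the problem on the whole range \eqref{range}. First, we give the maximal density in closed form (Theorem \ref{th:density}). The competitors are arbitrary packings: they need not be periodic, and their balls need not touch the wall or each other. The answer is the same in all dimensions $n\ge3$. Secondly, we show that in $\R^3$ the predicted structure is the only densest packing with a screw symmetry (Theorem \ref{th:unique}). The chirality discovered in \cite{PGO} follows. Moreover, for all but countably many diameters beyond the zigzag range, no packing with a translational period is densest (Corollary \ref{cor:chiral}). Thirdly, we prove that a shortest packing of $N$ balls follows the predicted structure, up to any given accuracy, outside a set of balls whose size is bounded independently of $N$ (Theorem \ref{th:stable}). We prove nothing about wider cylinders.

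The proof begins by eliminating the transversal coordinates. We use a weighted form of the variance identity behind Rankin's bound for spherical codes \cite{Rankin}. It leaves a family of quadratic inequalities for the heights of the centers. We then split the length of the packing among overlapping cells of at most four balls, and choose the weights in each cell as explicit functions of the heights. Splitting a global quantity among overlapping cells is a familiar device in crystallization problems; for tubular structures it is used in \cite{FMPS} to prove local minimality of carbon nanotubes.

For $D<2$ cells of three balls suffice. For $D>2$ they do not, because two balls can sit side by side, and three consecutive balls can then use less height than in the optimal structure. We show that every short gap between consecutive heights is paid for by the two gaps next to it. The main point is that a long gap can pay for short gaps on both of its sides at once (Proposition \ref{pr:four}).

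Section \ref{sec:setting} describes the candidate packings and Section \ref{sec:main} states the results. In Section \ref{sec:proofs} we deduce them from two cell inequalities, which are proved in Sections \ref{sec:three} and \ref{sec:four}.

\section{Geometry of columnar packings}\label{sec:setting}

\subsection{Packings and density}
Fix $n\ge3$ and put $R=(D-1)/2$. The centers of the balls lie in
\[
Z_R=\{x=(p,z)\in\R^{n-1}\times\R:\ |p|\le R\}.
\]
Throughout the paper $0\le R\le\Rbc:=3\sqrt3/10$, which is the range \eqref{range}.

A \emph{packing} is a set $X\subset Z_R$ whose points have mutual distances at least $1$. We label its points $x_i=(p_i,z_i)$ by consecutive integers so that the \emph{heights} $z_i$ are nondecreasing, with ties broken arbitrarily. The \emph{gaps} are $g_i=z_{i+1}-z_i$. The upper linear \emph{density} of $X$ is
\[
\delta(X)=\limsup_{T\to\infty}\frac{\#\{i:\ |z_i|\le T\}}{2T}.
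\]
For $n=3$ the corresponding volume fraction is $2\delta(X)/(3D^2)$.

A \emph{copy} of $X$ is its image under a map $(p,z)\mapsto(Qp,\pm z+t)$ with $Q\in O(n-1)$ and $t\in\R$. We call $X$ \emph{columnar} if it is invariant under some map $(p,z)\mapsto(Qp,z+L)$ with $Q\in O(n-1)$ and $L>0$. It is \emph{periodic} if $Q$ can be taken to be the identity. A subset of $\R^3$ is \emph{chiral} if all its symmetries preserve orientation.

\subsection{The candidate packings}
We distinguish four phases. In each of them we define a number $H$, put $h=H/2$, and define gaps $0\le a_*\le b_*$ with $a_*+b_*=H$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\text{Phase}&\text{Range}&H^2&\text{Gaps}\\ \hline
\text{I}&0\le R\le\frac{\sqrt3}{4}&4(1-4R^2)&a_*=b_*\\
\text{II}&\frac{\sqrt3}{4}<R<\frac{2\sqrt3}{7}&4(1-\sqrt3R)&a_*=b_*\\
\text{III}&\frac{2\sqrt3}{7}\le R<\frac12&\frac12\big(1+\sqrt{1-4R^2}\big)&a_*b_*=2H^2-1\\
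\text{IV}&\frac12\le R\le\frac{3\sqrt3}{10}&\frac14\big(1+\sqrt{9-32R^2}\big)&a_*^2=\frac12-H^2
\end{array}
\]
The ranges of $H^2$ are $[1,4]$, $(\frac47,1)$, $(\frac12,\frac47]$, and $[\frac25,\frac12]$, respectively. Hence the gaps are well defined, and $a_*=0$ only for $R=\frac12$. Solving for $R$ gives
\begin{equation}\label{inverse}
R^2=\begin{cases}
(1-h^2)/4&\text{in Phase I},\\
(1-h^2)^2/3&\text{in Phase II},\\
H^2(1-H^2)&\text{in Phase III},\\
(1-H^2)(1+2H^2)/4&\text{in Phase IV}.
\end{cases}
\end{equation}

Three mutually touching balls with gaps $b$ and $a$ project along the axis to a triangle with squared sides $1-b^2$, $1-a^2$, and $1-(a+b)^2$. We record the geometry of this triangle.

\begin{lemma}[Projected triangle]\label{le:triangle}
In Phases II--IV, let $0\le a\le h$ and $b=H-a$, and assume $2Hb\le1$. Put
\[
A=1-a^2,\qquad B=1-b^2,\qquad C=1-H^2,\qquad \Delta=3+4ab-4H^2.
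\]
There is a nondegenerate, nonobtuse triangle $q_1q_2q_3$ with $|q_2-q_3|^2=A$, $|q_1-q_2|^2=B$, and $|q_1-q_3|^2=C$. Its squared circumradius is
\begin{equation}\label{r}
r(a)=\frac{ABC}{\Delta}=\frac{(1-H^2)\big((1+ab)^2-H^2\big)}{3+4ab-4H^2}.
\end{equation}
The barycentric coordinates $u=(u_1,u_2,u_3)$ of its circumcenter satisfy
\begin{equation}\label{u}
0\le u_1\le u_3\le u_2,\qquad u_2-u_3=\frac{a(2H-a)}{1-a^2}\,u_1,
\end{equation}
and $u_1>0$ if $2Hb<1$.
\end{lemma}

\begin{proof}
We have $A\ge B\ge C>0$ and $B+C-A=1-2Hb\ge0$, so the triangle exists and is nondegenerate and nonobtuse. Moreover, $A+B-C=1+2ab$ and $AB=(1+ab)^2-H^2$. By Heron's formula, sixteen times the squared area equals $4AB-(A+B-C)^2=\Delta$. This gives \eqref{r}. The circumcenter has the coordinates
\[
u_1=\frac{A(B+C-A)}{\Delta},\qquad u_2=\frac{C(A+B-C)}{\Delta},\qquad u_3=\frac{B(A+C-B)}{\Delta}.
\]
Thus $\Delta(u_3-u_1)=(A-B)(A+B-C)$ and $\Delta(u_2-u_3)=(B-C)(B+C-A)$. Since $B-C=a(2H-a)$, the remaining claims follow.
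\end{proof}

The lemma applies to $a=a_*$. Indeed, $2Hb_*=H^2<1$ in Phase II, and $2Hb_*=1+a_*b_*-2Ha_*<1$ in Phase III. In Phase IV we have $2Hb_*\le2H^2\le1$, with $2Hb_*=1$ only for $R=\frac12$. Furthermore,
\begin{equation}\label{rstar}
r(a_*)=R^2\qquad\text{in Phases II--IV}.
\end{equation}
In Phases II and III, insert $ab=h^2$ and $ab=2H^2-1$, respectively, into \eqref{r} and compare with \eqref{inverse}. In Phase IV the lemma applies to every $a\in[0,h]$, and \eqref{inverse} and \eqref{r} yield
\begin{equation}\label{rdiff}
r(a)-R^2=\frac{1-H^2}{\Delta}\Big((ab+a_*^2)^2-a_*^2H^2\Big).
\end{equation}
This vanishes at $a=a_*$, because $a_*b_*+a_*^2=a_*H$.

For $R>0$ we can therefore define $\alpha,\beta\in(0,\pi]$ by
\[
2R\sin\frac\alpha2=\sqrt{1-a_*^2},\qquad 2R\sin\frac\beta2=\sqrt{1-b_*^2}.
\]
In Phase I this gives $\alpha=\beta=\pi$, and we use the same values for $R=0$. Let $X_R$ consist of the points $x_i=(p_i,z_i)$, $i\in\Z$, where $p_i=R(\cos\theta_i,\sin\theta_i,0,\dots,0)$, $\theta_0=z_0=0$, and
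\[
(\theta_{i+1}-\theta_i,\ z_{i+1}-z_i)=\begin{cases}(\alpha,a_*)&\text{for even } i,\\ (\beta,b_*)&\text{for odd } i.\end{cases}
\]

\begin{proposition}[Structure of $X_R$]\label{pr:structure}
The set $X_R$ is a columnar packing of density $1/h$, and $|x_{i+1}-x_i|=1$ for all $i$. In Phases II--IV also $|x_{i+2}-x_i|=1$ for all $i$. In Phase IV the points $x_i,\dots,x_{i+3}$ span a regular tetrahedron for every even $i$, and for every $i$ if $R=\Rbc$.
\end{proposition}

\begin{proof}
The screw symmetry, the density, and the identity $|x_{i+1}-x_i|=1$ are clear from the definition. In Phase I all other pairs differ in height by at least $H\ge1$.

In Phases II--IV, \eqref{rstar} shows that $\alpha$ and $\beta$ are two of the central angles of a nonobtuse triangle with circumradius $R$. The third is $2\pi-\alpha-\beta$. Hence
\begin{equation}\label{twist}
\alpha+\beta<2\pi,\qquad 4R^2\sin^2\frac{\alpha+\beta}{2}=1-H^2,
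\end{equation}
and so $|x_{i+2}-x_i|=1$.

Let $(\sigma,s),(\tau,t),(\sigma,s)$ be the increments of $(\theta,z)$ from $x_i$ to $x_{i+3}$, so that $s+t=H$. Multiplying the identity
\[
\sin\Big(\sigma+\frac\tau2\Big)\sin\frac\tau2=\sin^2\frac{\sigma+\tau}{2}-\sin^2\frac\sigma2
\]
by $4R^2$, we obtain $|p_{i+3}-p_i|\sqrt{1-t^2}=H^2-s^2=t(H+s)$. Therefore
\[
|x_{i+3}-x_i|^2=\frac{(H+s)^2}{1-t^2}=1+\frac{2H^2+2s^2-1}{1-t^2}.
\]
This exceeds $1$ in Phases II and III, where $H^2>\frac12$. In Phase IV it is at least $1$, with equality exactly when $s=a_*$. For $R=\Rbc$ we have $a_*=b_*=1/\sqrt{10}$. Finally, points whose indices differ by at least $4$ differ in height by at least $2H>1$.
\end{proof}

Thus $X_R$ is the straight chain or zigzag in Phase I, the single helix in Phase II, and the double helix in Phase III. In Phase IV it is a chain of regular tetrahedra joined along opposite edges. This chain is the stack of crossed pairs for $R=\frac12$ and the Boerdijk--Coxeter helix for $R=\Rbc$.

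\section{Main results}\label{sec:main}

For a finite packing $X=\{x_1,\dots,x_N\}$ with $N\ge2$ we define the \emph{excess length}
\[
E(X)=z_N-z_1-(N-2)h.
\]

\begin{theorem}[Optimal density]\label{th:density}
Let $n\ge3$ and $0\le R\le\Rbc$. Every finite packing $X\subset Z_R$ with at least two points satisfies $E(X)\ge0$. Every packing $X\subset Z_R$ satisfies
\[
\delta(X)\le\delta(X_R)=1/h.
\]
In particular, for $R=\Rbc$ the Boerdijk--Coxeter helix is a densest packing, with density $\sqrt{10}$.
\end{theorem}

The points $x_0,\dots,x_{N-1}$ of $X_R$ have excess length at most $h$. So the shortest cylinder of diameter $D$ that holds $N$ balls has length between $1+(N-2)h$ and $1+(N-1)h$.

Removing finitely many balls does not change the density, so uniqueness can only hold within a restricted class. We first consider columnar packings, the class searched in \cite{Fu,MCWH}.

\begin{theorem}[Uniqueness]\label{th:unique}
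Let $0\le R\le\Rbc$, and assume $n=3$ or $R\ne\frac12$. Then every columnar packing in $Z_R$ of density $1/h$ is a copy of $X_R$.
\end{theorem}

The exception is necessary. For $R=\frac12$ the points $(\pm v_j/2,\,j/\sqrt2)$, $j\in\Z$, form a densest packing whenever the $v_j\in\R^{n-1}$ are unit vectors with $v_j\perp v_{j+1}$. If $n\ge4$, there are many noncongruent choices.

\begin{corollary}[Chirality and aperiodicity]\label{cor:chiral}
Let $n=3$, $\sqrt3/4<R\le\Rbc$, and $R\ne\frac12$. Up to orientation-preserving isometries there are exactly two densest columnar packings. They are chiral and are mirror images of each other. For all but countably many such $R$, and in particular for $R=\Rbc$, every periodic packing has density strictly less than $1/h$.
\end{corollary}

The same order appears without any symmetry assumption. Given $k\in\N$ and $\eps>0$, call an index $i$ of a packing \emph{$(k,\eps)$-regular} if $x_i,\dots,x_{i+k}$ exist and lie, point by point, within distance $\eps$ of $k+1$ consecutive points of a copy of $X_R$.

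\begin{theorem}[Stability]\label{th:stable}
Let $0\le R\le\Rbc$, and assume $n=3$ or $R\ne\frac12$. For all $k\in\N$ and $\eps>0$ there is $K=K(n,R,k,\eps)$ with the following property. In every finite packing $X\subset Z_R$ with at least two points, at most $K(1+E(X))$ indices fail to be $(k,\eps)$-regular.
\end{theorem}

A shortest packing of $N$ balls has $E(X)\le h$, so its number of irregular indices is bounded independently of $N$. If $N$ balls fill a length $Nh+o(N)$, then all but $o(N)$ indices are regular.

\section{Reduction to cells: Proof of the main results}\label{sec:proofs}

\noindent\textbf{Elimination of the transversal coordinates.}
By \emph{weights} we mean a vector $w=(w_1,\dots,w_k)$ with nonnegative entries of sum $1$. For heights $z_1\le\dots\le z_k$ with gaps $g_1,\dots,g_{k-1}$, put
\begin{equation}\label{F}
\begin{aligned}
F_w(g_1,\dots,g_{k-1})&=\sum_{i<j}w_iw_j\big(1-(z_j-z_i)^2\big)\\
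&=\frac12\Big(1-\sum_iw_i^2\Big)-\sum_iw_iz_i^2+\Big(\sum_iw_iz_i\Big)^2.
\end{aligned}
\end{equation}
This function is nonincreasing in each gap. If all weights are positive, it is strictly decreasing in each gap. A \emph{cell} is a set of consecutive points of a packing.

\begin{lemma}[Variance bound]\label{le:variance}
The gaps of every cell $x_1,\dots,x_k$ in $Z_R$ satisfy $F_w\le R^2$ for all weights $w$. If equality holds and all weights are positive, then
\begin{equation}\label{tight}
|p_i|=R\ \text{ for all } i,\qquad |x_i-x_j|=1\ \text{ for all } i\ne j,\qquad \sum_iw_ip_i=0.
\end{equation}
\end{lemma}

\begin{proof}
From $\sum_{i<j}w_iw_j|p_i-p_j|^2=\sum_iw_i|p_i|^2-|\sum_iw_ip_i|^2$ we obtain
\[
R^2-F_w=\sum_iw_i(R^2-|p_i|^2)+\sum_{i<j}w_iw_j\big(|x_i-x_j|^2-1\big)+\Big|\sum_iw_ip_i\Big|^2.
\]
Every term on the right is nonnegative.
\end{proof}

\noindent\textbf{Cell inequalities.}
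In Phase I, Lemma \ref{le:variance} with $w=(\frac12,\frac12)$ gives $(1-g_i^2)/4\le R^2$, that is, $g_i\ge h$. The other phases require the next two propositions, whose proofs are given in Sections \ref{sec:three} and \ref{sec:four}.

\begin{proposition}[Three-point cells]\label{pr:three}
In Phases II and III, any two consecutive gaps $a,b$ of a packing satisfy $a+b\ge H$. Equality implies $\{a,b\}=\{a_*,b_*\}$.
\end{proposition}

\begin{proposition}[Four-point cells]\label{pr:four}
In Phase IV, every packing has the following properties.
\begin{enumerate}
\item[\rm(i)] If a gap $b$ is adjacent to a gap $c<h$, then $b>h+\frac12(h-c)$.
\item[\rm(ii)] If $a,b,c$ are consecutive gaps with $a,c\le h$, then
\[
b\ge h+\tfrac12(h-a)+\tfrac12(h-c).
\]
Equality implies $a=c=a_*$ and $b=b_*$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Local excess.}
Write $t_+=\max\{t,0\}$ and $d_i=(h-g_i)_+$. For a finite packing $x_1,\dots,x_N$ we set $d_0=d_N=0$. The \emph{local excess} is
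\[
e_i=\begin{cases}
g_i-h&\text{in Phase I},\\
\frac12(g_i+g_{i+1})-h&\text{in Phases II and III},\\
(g_i-h)_+-\frac12(d_{i-1}+d_{i+1})&\text{in Phase IV}.
\end{cases}
\]
For a finite packing it is defined for $1\le i\le N-2$ in Phases II and III, and for $1\le i\le N-1$ otherwise. It depends continuously on the gaps.

\begin{lemma}[Splitting of the length]\label{le:split}
Every packing satisfies $e_i\ge0$ and $g_i\le2h+2e_i$ wherever $e_i$ is defined. A finite packing with at least two points satisfies $\sum_ie_i\le E(X)$.
\end{lemma}

\begin{proof}
In Phases I--III we already know that $e_i\ge0$. In Phase IV this is trivial if $d_{i-1}=d_{i+1}=0$. It follows from Proposition \ref{pr:four}(i) if exactly one of these two numbers is positive, and from (ii) if both are. The bound on $g_i$ follows from the definition, since all gaps are nonnegative and $d_j\le h$. Finally, using $(g_i-h)_+-d_i=g_i-h$ in Phase IV, we find
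\[
E(X)-\sum_ie_i=\begin{cases}
h&\text{in Phase I},\\
\frac12(g_1+g_{N-1})&\text{in Phases II and III},\\
h-\frac12(d_1+d_{N-1})&\text{in Phase IV}.
\end{cases}
\]
These quantities are nonnegative.
\end{proof}

\begin{proposition}[Zero excess implies rigidity]\label{pr:rigid}
Assume $n=3$ or $R\ne\frac12$. A packing $X=\{x_i:i\in\Z\}$ with $e_i=0$ for all $i$ is a copy of $X_R$.
\end{proposition}

\begin{proof}
In Phase I all gaps equal $h$. Then \eqref{tight} with $w=(\frac12,\frac12)$ gives $|p_i|=R$ and $p_{i+1}=-p_i$, as required. We turn to the other phases.

\emph{Step 1: the gaps alternate between $a_*$ and $b_*$.} In Phases II and III this is the equality case of Proposition \ref{pr:three}. Consider Phase IV. If no gap is smaller than $h$, then $g_i-h=e_i=0$ for all $i$, and Proposition \ref{pr:four}(ii) gives $a_*=b_*=h$. Suppose instead that $g_i<h$ for some $i$. By (i) we have $g_{i+1}-h>d_i/2$, so $e_{i+1}=0$ forces $d_{i+2}>0$. Hence $g_i,g_{i+1},g_{i+2}$ give equality in (ii), and they equal $a_*,b_*,a_*$. We repeat this argument in both directions.

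After shifting the indices and translating along the axis, $X$ and $X_R$ have the same heights.

\emph{Step 2: the case $R\ne\frac12$.} Let $u$ be given by Lemma \ref{le:triangle} for $a=a_*$. Its entries are positive. Since $\sum_iu_iq_i$ is the circumcenter,
\[
F_u(b_*,a_*)=\sum_{i<j}u_iu_j|q_i-q_j|^2=r(a_*)=R^2.
\]
So \eqref{tight} holds for any three consecutive points, with the weights $u$ or their reversal. This applies to both $X$ and $X_R$. In particular $|p_0|$, $|p_1|$, and $|p_0-p_1|$ are the same in the two packings. After an orthogonal transformation, they have the same $p_0$ and $p_1$. The linear relations in \eqref{tight} then determine all other $p_i$.

\emph{Step 3: the case $R=\frac12$, $n=3$.} Here $a_*=0$ and $b_*=1/\sqrt2$. For $w=(\frac14,\frac14,\frac14,\frac14)$ we have $F_w(0,b_*,0)=\frac14=R^2$. By \eqref{tight}, two points of equal height are the ends of a diameter of the cross section, and consecutive diameters are perpendicular. In a planar cross section this determines $X$ up to a rotation.
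\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
Lemma \ref{le:split} gives $E(X)\ge0$ for finite packings. Hence any packing has at most $2+2T/h$ points with $|z|\le T$, and its density is at most $1/h$. By Proposition \ref{pr:structure}, $X_R$ attains this value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Let $X$ be invariant under $(p,z)\mapsto(Qp,z+L)$, and let $N$ be the number of its points with $0\le z<L$. Then $N/L=\delta(X)=1/h$, and the gaps are $N$-periodic. In each phase,
\[
\sum_{i=1}^Ne_i=\sum_{i=1}^N(g_i-h)=L-Nh=0.
\]
So all $e_i$ vanish, and Proposition \ref{pr:rigid} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chiral}]
By Theorem \ref{th:unique} it suffices to study $X_R$. Its heights are distinct, and by \eqref{twist} every triangle $p_ip_{i+1}p_{i+2}$ is positively oriented. Since $X_R$ is unbounded and stays at bounded distance from the axis, the linear part of any symmetry has the form $(p,z)\mapsto(Sp,\pm z)$ with $S\in O(2)$. For the plus sign the symmetry preserves the order of the points, so $\det S=1$. For the minus sign it reverses the order, so $\det S=-1$. In both cases it preserves the orientation of $\R^3$. Thus $X_R$ is chiral, and its copies form exactly two classes under orientation-preserving isometries.

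Suppose that a periodic packing has density $1/h$. Then $X_R$ is periodic. Twice a period shifts the indices by an even number, so $\alpha+\beta\in\pi\mathbb{Q}$. By \eqref{twist},
\[
\cos(\alpha+\beta)=1-\frac{1-H^2}{2R^2}.
\]
In each of the Phases II--IV this is a nonconstant rational function of $H^2$, by \eqref{inverse}. Hence $\alpha+\beta\in\pi\mathbb{Q}$ for only countably many $R$. For $R=\Rbc$ we get $2\cos(\alpha+\beta)=-\frac29$. This is not an algebraic integer, so $\alpha+\beta\notin\pi\mathbb{Q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
We claim that there is an integer $m\ge k$ with the following property: if $x_1,\dots,x_N$ is a packing, $m+2\le i\le N-m-2$, and $e_j\le1/m$ for $|j-i|\le m$, then $i$ is $(k,\eps)$-regular.

Otherwise there is a counterexample for every $m\ge k$. Shift its indices and translate it so that $i=0$ and $z_0=0$. By Lemma \ref{le:split}, the gaps $g_j$ with $|j|\le m$ are at most $2h+2$. A diagonal subsequence therefore converges, point by point, to a packing indexed by $\Z$ with $e_j=0$ for all $j$. By Proposition \ref{pr:rigid} the limit is a copy of $X_R$. So the index $0$ is $(k,\eps)$-regular for large $m$ in the subsequence, a contradiction.

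By Lemma \ref{le:split}, at most $mE(X)$ indices $j$ have $e_j>1/m$. Thus at most $(2m+1)mE(X)+2m+3$ indices fail to be $(k,\eps)$-regular.
\end{proof}

\section{Three-point cells: Proof of Proposition \ref{pr:three}}\label{sec:three}

Put $s=(1-h^2)/3$ in Phase II and $s=2h^2$ in Phase III. In both cases $0<s<\frac12$. For $a,b>0$ with $a+b=H$, consider the positive weights
\[
w=\Big(\frac{sb}{h},\ 1-2s,\ \frac{sa}{h}\Big).
\]
Using $b(1-a^2)+a(1-b^2)=2h(1-ab)$ and $ab=h^2-(b-a)^2/4$, we compute
\begin{align*}
F_w(a,b)&=2s(1-2s)(1-ab)+\frac{s^2ab}{h^2}(1-4h^2)\\
&=2s(1-h^2)-3s^2+s\Big(2-\frac{s}{h^2}\Big)\frac{(b-a)^2}{4}.
\end{align*}
By \eqref{inverse} and the choice of $s$, this reads
\begin{equation}\label{three}
F_w(a,b)=\begin{cases}
R^2+\dfrac{s(7h^2-1)}{12h^2}(b-a)^2&\text{in Phase II},\\[2mm]
R^2&\text{in Phase III}.
\end{cases}
\end{equation}
Since $7h^2>1$ in Phase II, we have $F_w(a,b)\ge R^2$ in both phases.

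Suppose that a packing has consecutive gaps $a',b'$ with $a'+b'<H$. Choose $a>a'$ and $b>b'$ with $a+b=H$, and let $w$ be as above. Then $F_w(a',b')>F_w(a,b)\ge R^2$, which contradicts Lemma \ref{le:variance}. This proves the inequality.

Now let $a,b$ be consecutive gaps with $a+b=H$. They are positive, because $2R<1$. Lemma \ref{le:variance} and \eqref{three} give $F_w(a,b)=R^2$. In Phase II it follows that $a=b=h$.

In Phase III we use \eqref{tight}. The projections of the three points have squared distances $1-a^2$, $1-b^2$, and $1-H^2$, so they are distinct. They lie on the sphere $|p|=R$ and contain its center in their convex hull. Hence they form a triangle with circumradius $R$. Formula \eqref{r} rests only on Heron's formula and so applies to this triangle. With $R^2=H^2(1-H^2)$ it becomes
\[
(1+ab)^2-H^2=H^2(3+4ab-4H^2),
\]
that is, $(1+ab-2H^2)^2=0$. Therefore $ab=a_*b_*$ and $\{a,b\}=\{a_*,b_*\}$. \qed

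\section{Long gaps compensate short gaps: Proof of Proposition \ref{pr:four}}\label{sec:four}

In this section we are in Phase IV, so that $H^2+a_*^2=\frac12$ and $a_*\le h$. The lower bound in Proposition \ref{pr:four}(ii) equals $H-(a+c)/2$. We use four positive weights when both outer gaps are at most $a_*$, and three otherwise.

\begin{lemma}[Small outer gaps]\label{le:small}
Let $a,b,c$ be consecutive gaps of a packing with $a,c\le a_*$. Then $b\ge H-(a+c)/2$, and equality implies $a=c=a_*$.
\end{lemma}

\begin{proof}
Put $b_0=H-(a+c)/2$. The gaps $a,b_0,c$ correspond to the heights
\[
(z_1,z_2,z_3,z_4)=\tfrac12(-H-a,\ -H+a,\ H-c,\ H+c).
\]
Choose the weights
\[
w=\tfrac14(1-2Ha,\ 1+2Ha,\ 1+2Hc,\ 1-2Hc).
\]
They are positive, since $2Ha$ and $2Hc$ are at most $H^2\le\frac12$. We have
\begin{gather*}
\sum_iw_i^2=\frac14+\frac{H^2}{2}(a^2+c^2),\qquad \sum_iw_iz_i=\frac H2(a^2-c^2),\\
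\sum_iw_iz_i^2=\frac{H^2}{4}+\Big(\frac18-\frac{H^2}{2}\Big)(a^2+c^2).
\end{gather*}
Insert these values into \eqref{F}. Since $H^2=\frac12-a_*^2$, and $R^2=(1+a_*^2-2a_*^4)/4$ by \eqref{inverse}, the result is
\begin{equation}\label{four}
F_w(a,b_0,c)=R^2+\frac{a_*^2}{4}\big(2a_*^2-a^2-c^2\big)+\frac{H^2}{4}(a^2-c^2)^2\ge R^2.
\end{equation}
On the other hand, $F_w(a,b,c)\le R^2$ by Lemma \ref{le:variance}. Strict monotonicity gives $b\ge b_0$. If $b=b_0$, then equality holds in \eqref{four}. For $a_*>0$ this forces $a=c=a_*$. For $a_*=0$ the same conclusion holds by assumption.
\end{proof}

In the next lemma $a$ is a free parameter and need not be a gap of the packing.

\begin{lemma}[One-sided bound]\label{le:large}
Let $a_*\le a\le h$ and $0\le c\le a$, with $(a,c)\ne(a_*,a_*)$. In any packing, a gap adjacent to a gap of length $c$ is strictly larger than $H-(a+c)/2$.
\end{lemma}

\begin{proof}
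The assumptions imply $a>0$. Put $b=H-a$ and $t=(a-c)/2\in[0,a/2]$, so that
\[
H-\frac{a+c}{2}=b+t,\qquad c=a-2t.
\]
Since $2Hb<2H^2\le1$, Lemma \ref{le:triangle} provides positive weights $u$ with
\[
F_u(b,a)=\sum_{i<j}u_iu_j|q_i-q_j|^2=r(a).
\]
The product $a(H-a)$ is strictly increasing on $[0,h]$. Hence \eqref{rdiff} shows that
\begin{equation}\label{start}
F_u(b,a)\ge R^2,\quad\text{with strict inequality if } a>a_*.
\end{equation}

Now keep the weights fixed and change the gaps. By \eqref{F},
\[
F_u(b+t,a-2t)-F_u(b,a)=t\Big(u_1u_3(2H-t)-u_1u_2(2b+t)+4u_2u_3(a-t)\Big).
\]
We have $2b+t\le2H-t$, $u_2\ge u_3$, and $4(a-t)\ge2a$. So the bracket is at least
\[
2au_2u_3-2Hu_1(u_2-u_3).
\]
Moreover, $H(2H-a)\le1-a^2$, because $2H^2\le1$ and $a\le H$. Thus \eqref{u} gives $H(u_2-u_3)\le au_1$, and we obtain
\begin{equation}\label{move}
F_u(b+t,a-2t)-F_u(b,a)\ge2at\,(u_2u_3-u_1^2).
\end{equation}
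As $a>0$ and $u_1>0$, \eqref{u} also gives $u_2>u_3\ge u_1$. The right side of \eqref{move} is therefore nonnegative, and it is positive if $t>0$.

By assumption, $a>a_*$ or $t>0$. So \eqref{start} and \eqref{move} yield $F_u(b+t,c)>R^2$. By monotonicity, $F_u(g,c)>R^2$ for all $0\le g\le b+t$. Lemma \ref{le:variance} excludes consecutive gaps $g,c$ of this kind. The reflection $z\mapsto-z$ excludes them in the opposite order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:four}]
For (i), apply Lemma \ref{le:large} with $a=h$. Since $c<h$, the pair $(h,c)$ differs from $(a_*,a_*)$, and $H-(h+c)/2=h+(h-c)/2$.

For (ii), we may assume $c\le a$ by reflection. If $a\le a_*$, Lemma \ref{le:small} gives the inequality and its equality case. If $a>a_*$, Lemma \ref{le:large} gives strict inequality.
\end{proof}

\end{document}
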